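# Gaussian concentration for all Bowen potentials, and the sharp continuity threshold for g-measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Moles and Ugalde proved Gaussian concentration for equilibrium states of potentials whose Walters modulus is $O(n^{-\alpha})$ with $\alpha>1$. They conjectured that summable variation suffices. We prove the bound for every potential with Bowen's bounded distortion property, with no rate assumption. For positive $g$-functions we prove it under the condition $\sum_n n^{-1/2}\operatorname{var}_n g<\infty$, where the known condition was $\sum_n \operatorname{var}_n g<\infty$. Both conditions are optimal.

## 1. Introduction

Let $A$ be a finite alphabet. For $f:A^n\to\mathbb R$, let $\delta_i f$ be the largest change in $f$ caused by changing coordinate $i$ alone, and put $\|\delta f\|^2=\sum_i(\delta_i f)^2$. A stationary process $(X_i)$, or its law, satisfies the **Gaussian concentration bound** GCB$(C)$ if
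$$
\log E\,e^{f-Ef}\le C\|\delta f\|^2\qquad\text{for all } n \text{ and all } f=f(X_1,\dots,X_n).
$$
This implies $\operatorname{Var}f\le 2C\|\delta f\|^2$. We identify invariant measures on one-sided shifts with their two-sided extensions.

**Potentials.** Let $\Omega\subset A^{\mathbb N}$ be a topologically mixing subshift of finite type with shift $T$. Put $d_\theta(x,y)=\theta^{\min\{i\ge0:\,x_i\ne y_i\}}$, where $0<\theta<1$. For continuous $\phi:\Omega\to\mathbb R$, let $\operatorname{var}_n\phi$ be its largest oscillation on a cylinder of length $n$, and set
$$
S_n\phi=\sum_{i<n}\phi\circ T^i,\qquad W_p(\phi)=\sup_n\operatorname{var}_{n+p}(S_n\phi),\qquad b(\phi)=W_0(\phi).
$$
*Walters' condition* is $W_p(\phi)\to0$, and *Bowen's condition* is $b(\phi)<\infty$. Summable variation implies Walters' condition, which implies Bowen's. A Bowen potential has a unique equilibrium state $\mu_\phi$ [Bo, Wa].

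**Kernels.** A kernel, or $g$-function, assigns a probability vector $g(\cdot|x)$ on $A$ to each past $x=(\dots,x_{-2},x_{-1})$. It is *positive* if $\inf g>0$. Let $\operatorname{var}_n g$ be the supremum of $|g(a|x)-g(a|x')|$ over letters $a$ and pasts sharing their last $n$ symbols. A *$g$-measure* is a stationary law whose conditional probabilities given the past are $g$.

### Previous results

Chazottes and Gouëzel [CG] proved inequality (1.1) below for Lipschitz potentials. Chazottes, Moles and Ugalde [CMU] proved it when $W_n(\phi)=O(n^{-\alpha})$ with $\alpha>1$, and hence when $\operatorname{var}_n\phi=O(n^{-\alpha})$ with $\alpha>2$. They conjectured it for summable variation.

Chazottes, Gallo and Takahashi [CGT1], refining work of Marton [Mar], proved GCB for positive kernels with $\sum_n\operatorname{var}_n g<\infty$. Normalizing a Walters potential gives a kernel with variations $O(W_n(\phi))$. This route therefore covers $\sum_nW_n(\phi)<\infty$, which falls short of the conjecture.

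The arXiv version of [CGT1] leaves open whether summability is optimal for positive kernels. In its Section 3.6 it asks whether GCB holds in a borderline case with $\operatorname{var}_ng=O(1/n)$. It also asks whether a finite-alphabet kernel with a unique stationary measure can fail GCB.

Gallesco and Takahashi [GT] obtained mixing rates and a Hoeffding-type inequality for certain kernels with square-summable variations. GCB is also known under hypotheses of other kinds: Dobrushin-type conditions [Ku, CGT1], Dyson ferromagnets above the critical temperature [Mak], and finitary codings with moment bounds [CGT2]. Among hypotheses on the modulus of continuity alone, those of [CMU] and [CGT1] are the best I know.

### New results

**Theorem A.** *If $\phi$ is continuous and $b(\phi)<\infty$, then $\mu_\phi$ satisfies GCB$(C)$ for some $C$. Moreover, suppose $K:\Omega^n\to\mathbb R$ is $L_j$-Lipschitz for $d_\theta$ in its $j$-th variable, and let $F(x)=K(x,Tx,\dots,T^{n-1}x)$. Then*
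$$
\log\int e^{F-\int F\,d\mu_\phi}\,d\mu_\phi\le \frac{C}{(1-\theta)^2}\sum_{j=0}^{n-1}L_j^2. \tag{1.1}
$$
*On the full shift, $C$ depends only on $b(\phi)$.*

This proves the conjecture of [CMU] and covers every Walters potential. It follows from a statement that involves no continuity.

**Theorem B.** *Let $\mu$ be a stationary measure on $A^{\mathbb Z}$ that is quasi-Bernoulli:*
$$
e^{-B}\mu(u)\mu(v)\le\mu(uv)\le e^B\mu(u)\mu(v)\qquad\text{for all words }u,v. \tag{1.2}
$$
*Then $\mu$ satisfies GCB with a constant depending only on $B$.*

**Theorem C.** *If $g$ is a positive kernel and $\sum_{n\ge1} n^{-1/2}\operatorname{var}_ng<\infty$, then its $g$-measure satisfies GCB.*

Say that a stationary measure has *superlinear variance* if $n^{-1}\operatorname{Var}\sum_{i=1}^n\chi(X_i)\to\infty$ for some $\chi:A\to\{\pm1\}$. Such a measure violates both GCB and (1.1).

**Theorem D (optimality).** *Let $(v_n)_{n\ge1}$ be positive and nonincreasing.*

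1. *If $\sum v_n=\infty$, some continuous potential on the full four-letter shift has $\operatorname{var}_n\phi\le v_n$ for all $n$ and has an equilibrium state with superlinear variance.*
2. *If $0<b_n\uparrow\infty$, there is such an example with $\operatorname{var}_n(S_n\phi)\le b_n$ for all $n$.*
3. *If $\sum n^{-1/2}v_n=\infty$, some positive binary kernel has $\operatorname{var}_ng\le v_n$ for all $n$ and has a unique $g$-measure, which has superlinear variance.*

For positive kernels on finite alphabets, Theorems C and D answer the three questions from [CGT1] recalled above. In summary:

| Quantity | Previously sufficient | Optimal condition, proved here |
|---|---|---|
| $\operatorname{var}_n\phi$ | $\sum n\operatorname{var}_n\phi<\infty$ | $\sum\operatorname{var}_n\phi<\infty$ |
| $W_n(\phi)$ | $\sum W_n(\phi)<\infty$ | $W_0(\phi)<\infty$ |
| $\operatorname{var}_ng$ | $\sum\operatorname{var}_ng<\infty$ | $\sum n^{-1/2}\operatorname{var}_ng<\infty$ |

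### Method

Section 2 compares the process with the one obtained by making the two sides of a randomly placed cut independent. This gives a variance recursion whose errors are controlled by conditional entropies. Recursions of this type are classical for $\rho$-mixing sums [Ib], and averaging over the cut is familiar from spectral gap estimates [BCC].

Section 3 shows that (1.2) alone makes these errors summable over dyadic scales. It adapts the argument of Dekking and Host [DH] for extremes of branching random walks. We apply that argument to the difference between the forward and backward log-likelihoods.

## 2. An entropy criterion

Let $\mu$ be stationary on $A^{\mathbb Z}$ and give positive mass to every word. Intervals are intervals of integers. Write $X_I=(X_i)_{i\in I}$, $\mathcal F_I=\sigma(X_I)$ and $\mu(v|u)=\mu(uv)/\mu(u)$. The random variable $\mu(X_I|X_J)$ is the conditional probability, given $X_J$, of the observed value of $X_I$.

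Expectations and norms refer to $\mu$ unless indicated. Let $\mu^t$, with expectation $E^t$, be the product of the laws of $X_{\le t}$ and $X_{>t}$.

Let $H_n$ be the Shannon entropy of $n$ consecutive symbols. Then $h_n=H_{n+1}-H_n$ is the entropy of a symbol given the $n$ preceding symbols, and also given the $n$ following ones. It decreases to the entropy rate $h$. Put
$$
\beta(n)=h_n-h,\qquad \eta_k=\sqrt{2^k\beta(2^k)},\qquad \Sigma=\sum_{k\ge0}\eta_k .
$$

**Theorem 2.1.** *Suppose that $\Sigma<\infty$ and that, for all $n$ and all possibly empty words $u,u'$,*
$$
\sum_{v\in A^n}\mu(v|u')\left(\frac{\mu(v|u)}{\mu(v|u')}\right)^4\le M^4. \tag{2.1}
$$
*Then $\mu$ satisfies GCB with a constant depending only on $M$ and $\Sigma$.*

Throughout this section we assume (2.1), and $C$ denotes constants depending only on $M$. Define
$$
V_n=\max\Big(1,\ \sup\{\operatorname{Var}f:\ f:A^n\to\mathbb R,\ \|\delta f\|\le1\}\Big).
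$$
This sequence is nondecreasing. Since $|f-Ef|\le\sqrt n\,\|\delta f\|$, we have $V_n\le n$.

### From variances to exponential moments

**Lemma 2.2.** *Every $f:A^n\to\mathbb R$ satisfies $\log Ee^{f-Ef}\le CV_n\|\delta f\|^2$.*

*Proof.* Fix $n$, and let $\Lambda(\lambda)$ be the supremum of $\log Ee^{f-Ef}$ over $\|\delta f\|\le\lambda$. This function is nondecreasing and $\sqrt n$-Lipschitz, and $\Lambda(0)=0$. We claim that for each integer $m\ge1$,
$$
\Lambda(\lambda)\le4m\log M+m\Lambda(2\lambda/\sqrt m)+\lambda^2/2. \tag{2.2}
$$

Let $\|\delta f\|\le\lambda$. Scan $[1,n]$ from the left. Take a maximal, possibly empty, interval of weight $\sum(\delta_if)^2\le\lambda^2/m$, take the next site as a singleton, and repeat. An interval and the following singleton together have weight greater than $\lambda^2/m$. So there are at most $m$ intervals and fewer than $m$ singletons.

Let $\pi$ be the product of the marginals of $\mu$ on these pieces. Integrating one piece at a time from the right, (2.1) gives $E_\pi(d\mu/d\pi)^2\le M^{4m}$.

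Fixing or averaging out some coordinates does not increase the remaining $\delta_i$. Integrating piece by piece, with Hoeffding's lemma on the singletons, therefore gives
$$
\log E_\pi e^{\pm2(f-E_\pi f)}\le m\Lambda(2\lambda/\sqrt m)+\lambda^2/2 .
$$
By Cauchy–Schwarz, $\log Ee^{\pm(f-E_\pi f)}$ is at most half the right side of (2.2). By Jensen's inequality, so is $E_\pi f-Ef$. Adding the two bounds proves (2.2).

Next, if $Ef=0$ and $\|\delta f\|\le\lambda/2$, then $\log Ee^f\le E(e^f-1)\le E(fe^f)$. Cauchy–Schwarz yields
$$
\Lambda(\lambda/2)\le\lambda\sqrt{V_n}\,e^{\Lambda(\lambda)/2}.
$$
Put $D=64\log M+17$ and $\lambda_0=e^{-D/2}V_n^{-1/2}$. If $\lambda\le\lambda_0$ and $\Lambda(\lambda)\le D$, then $\Lambda(\lambda/2)\le1$, and (2.2) with $m=16$ gives $\Lambda(\lambda)\le D-\frac12$. By continuity, $\Lambda(\lambda_0)\le D$.

For $0\le s\le1$ we have $e^{sx}-1-sx\le s^2e^{|x|}$, so $\Lambda(s\lambda_0)\le2e^Ds^2$. For $\lambda\ge\lambda_0$, use (2.2) with $m=\lceil4\lambda^2/\lambda_0^2\rceil\le5\lambda^2/\lambda_0^2$. In both cases $\Lambda(\lambda)\le CV_n\lambda^2$. ∎

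### Cutting at a random place

For a random variable $F$ and an interval $I$, write $F_I=E[F|\mathcal F_I]-EF$.

**Lemma 2.3.** *There is $\gamma=\gamma(M)\in(0,1)$ such that, for disjoint finite intervals $I_1,\dots,I_m$,*
$$
\sum_{i=1}^m\|F_{I_i}\|_2^2\le2m^\gamma\|F\|_2^2 .
$$

*Proof.* Let $p=\mu(\cdot|u)$ and $q=\mu(\cdot|u')$ on $A^n$. By Cauchy–Schwarz and (2.1),
$$
1\le\sum\min(p,q)\cdot\sum\frac{p^2}{\min(p,q)}\le(1+M^2)\sum\min(p,q).
$$
Thus the total variation distance between $p$ and $q$ is at most $\tau^2:=M^2/(1+M^2)$.

For adjacent finite intervals $I<J$, let $P$ map a function $\xi$ of $X_J$ to $E[\xi|\mathcal F_I]$. Both $P$ and $P^*P$ contract oscillations by the factor $\tau^2$. The eigenvalues of $P^*P$ on centered functions are therefore at most $\tau^2$. Consequently, centered local functions $\xi,\xi'$ on opposite sides of a cut have correlation at most $\tau$, and
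$$
\|\xi+\xi'\|_2^2\le(1+\tau)(\|\xi\|_2^2+\|\xi'\|_2^2).
$$
Let $\gamma=\log_2(1+\tau)$. Repeated bisection gives $\|\sum F_{I_i}\|_2^2\le2m^\gamma\sum\|F_{I_i}\|_2^2$. Now apply Cauchy–Schwarz to the identity $\sum\|F_{I_i}\|_2^2=E[F\sum F_{I_i}]$. ∎

Set $\eta_{-1}=1$ and
$$
\rho_\ell=\sum_{j=0}^\ell2^{-(1-\gamma)(\ell-j)/6}\,\eta_{j-1},\qquad\text{so that}\qquad\sum_{\ell\ge0}\rho_\ell\le C(1+\Sigma).
$$

**Lemma 2.4.** *Let $n\ge6$, $\ell=\lceil\log_2n\rceil$ and $\mathcal T=\mathbb Z\cap[n/3,2n/3]$. Every function $F$ of $X_{(0,n]}$ satisfies*
$$
\frac1{|\mathcal T|}\sum_{t\in\mathcal T}|E^tF-EF|\le C\rho_\ell\|F\|_8 .
$$

*Proof.* Let $I(t,j)=(t-2^j,t+2^j]$. Let $R_{t,j}$ be the density of $\mu^t$ with respect to $\mu$ on $\mathcal F_{I(t,j)}$, and put $R_{t,-1}=1$. This is a martingale in $j$, and $\|R_{t,j}\|_4\le M$ by (2.1). Its increments $d_{t,j}=R_{t,j}-R_{t,j-1}$ are centered, so
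$$
E^tF-EF=\sum_{j=0}^\ell E\big[d_{t,j}F_{I(t,j)}\big]. \tag{2.3}
$$

For $j\ge1$ put $L=2^{j-1}$ and $Q=R_{t,j}/R_{t,j-1}$. Then $EQ=1$ and $-E\log R_{t,j-1}=2H_L-H_{2L}$. Hence
$$
E(\sqrt Q-1)^2=2E(1-\sqrt Q)\le-E\log Q=2(H_{2L}-H_L)-(H_{4L}-H_{2L})\le2L\beta(L).
$$
Since $d_{t,j}=(\sqrt Q-1)\big(R_{t,j-1}+\sqrt{R_{t,j-1}R_{t,j}}\big)$, Hölder's inequality gives
$$
\|d_{t,j}\|_{4/3}\le C\eta_{j-1}. \tag{2.4}
$$
This also holds for $j=0$.

Split $\mathcal T$ into residue classes modulo $2^{j+1}$. Within a class, the intervals $I(t,j)$ are disjoint and number at most $2^{\ell-j}$. As $|\mathcal T|\ge2^\ell/12$, Lemma 2.3 gives
$$
\frac1{|\mathcal T|}\sum_t\|F_{I(t,j)}\|_2^2\le48\cdot2^{-(1-\gamma)(\ell-j)}\|F\|_2^2 .
$$
By the interpolation bound $\|F_I\|_4\le\|F_I\|_2^{1/3}(2\|F\|_8)^{2/3}$ and Jensen's inequality,
$$
\frac1{|\mathcal T|}\sum_t\|F_{I(t,j)}\|_4\le C\,2^{-(1-\gamma)(\ell-j)/6}\|F\|_8 .
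$$
Combine this with (2.3), (2.4) and Hölder's inequality. ∎

*Proof of Theorem 2.1.* Take $n,\ell,\mathcal T$ as in Lemma 2.4, and let $n'=\lfloor2n/3\rfloor$. Let $f:A^n\to\mathbb R$ satisfy $Ef=0$ and $\|\delta f\|\le1$.

For $t\in\mathcal T$, the measure $\mu^t$ makes $X_{(0,n]}$ a pair of independent blocks of lengths at most $n'$. Tensorization of the variance, and Lemma 2.2 applied to each block, give
$$
\operatorname{Var}_{\mu^t}f\le V_{n'},\qquad\log E^te^{s(f-E^tf)}\le CV_{n'}s^2\quad(s\in\mathbb R).
$$
The second bound implies $\|f-E^tf\|_{L^{32}(\mu^t)}\le C\sqrt{V_{n'}}$. On $\mathcal F_{(0,n]}$, the density $d\mu/d\mu^t$ has $L^2(\mu^t)$ norm at most $M$. Hence $\|f-E^tf\|_{16}\le C\sqrt{V_{n'}}$. Since $Ef=0$, it follows that
$$
|E^tf|+\|f\|_{16}\le C\sqrt{V_{n'}}.
$$

Now $E^tf^2=\operatorname{Var}_{\mu^t}f+(E^tf)^2$, so
$$
Ef^2\le V_{n'}+C\sqrt{V_{n'}}\,|E^tf-Ef|+|E^tf^2-Ef^2| .
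$$
Average over $t$ and apply Lemma 2.4 to $f$ and to $f^2$. This gives
$$
V_n\le(1+C\rho_\ell)V_{n'} .
$$
Iterate until the length is at most $5$. Each value of $\ell$ occurs at most twice, because $(2/3)^2<1/2$. Therefore $\sup_nV_n\le5e^{C(1+\Sigma)}$, and Lemma 2.2 completes the proof. ∎

## 3. Proof of Theorem B

Assume (1.2) and discard letters of measure zero. Then every word has positive mass, and (2.1) holds with $M=e^{2B}$. By Theorem 2.1, it remains to prove the following.

**Proposition 3.1.** *Under (1.2), $\Sigma$ is bounded by a constant depending only on $B$.*

In this section $C$ depends only on $B$. Condition (1.2) extends from cylinders to the inequality of measures
$$
e^{-B}\mu^t\le\mu\le e^B\mu^t. \tag{3.1}
$$
In particular, if $I$ is a finite interval and $J$ is an adjacent interval, finite or infinite, then almost surely
$$
|\log\mu(X_I|X_J)-\log\mu(X_I)|\le B. \tag{3.2}
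$$
Taking expectations gives the preliminary bound
$$
\eta_k^2\le\sum_{i<2^k}\beta(i)=H_{2^k}-2^kh\le B. \tag{3.3}
$$
We also use an elementary fact. If $|\xi|\le2B$ and $Ee^{-\xi}=1$, then $E\xi=E(e^{-\xi}-1+\xi)$, and so
$$
C^{-1}E\xi\le E(e^{-\xi}-1)^2\le CE\xi. \tag{3.4}
$$

### A bounded process with almost local increments

Put
$$
p_i=\log\mu(X_i|X_{<i}),\qquad q_i=\log\mu(X_i|X_{>i}),
$$
and define $(Z_t)_{t\in\mathbb Z}$ by $Z_0=0$ and $Z_t-Z_{t-1}=p_t-q_t$. The increments are stationary. For $s<t$, the chain rule gives
$$
Z_t-Z_s=\log\mu(X_{(s,t]}|X_{\le s})-\log\mu(X_{(s,t]}|X_{>t}). \tag{3.5}
$$
Thus $|Z_t-Z_s|\le2B$. For a finite interval $Y$, define the range and midrange
$$
G(Y)=\max_YZ-\min_YZ\in[0,2B],\qquad c(Y)=\tfrac12\big(\max_YZ+\min_YZ\big).
$$
If $Y'\subset Y$, then
$$
G(Y')\le G(Y),\qquad|c(Y)-c(Y')|\le\tfrac12\big(G(Y)-G(Y')\big). \tag{3.6}
$$

**Lemma 3.2.** *Let $Y=[a,a+m]$ and $n\ge1$. Each of $G(Y)$ and $c(Y)-Z_a$ is within $L^2$ distance $C\sqrt{m\beta(n)}$ of a function of $X_{(a-n,\,a+m+n]}$.*

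*Proof.* For $a<i\le a+m$, set
$$
\tilde p_i=\log\mu(X_i|X_{(a-n,i)}),\qquad\tilde q_i=\log\mu(X_i|X_{(i,a+m+n]}).
$$
For $t\in Y$, let
$$
\xi_t=\sum_{a<i\le t}(p_i-\tilde p_i)=\log\frac{\mu(X_{(a,t]}|X_{\le a})}{\mu(X_{(a,t]}|X_{(a-n,a]})}.
$$
Then $|\xi_t|\le2B$ by (3.2), and $E\xi_{a+m}=\sum_{j=n}^{n+m-1}\beta(j)\le m\beta(n)$. Also $e^{-\xi_t}$ is a mean-one martingale for the filtration $(\mathcal F_{\le t})$. Doob's inequality and (3.4) give
$$
E\max_{t\in Y}\xi_t^2\le CE\max_{t\in Y}(e^{-\xi_t}-1)^2\le Cm\beta(n).
$$
By time reversal, the same bound holds for the sums $\sum_{t<i\le a+m}(q_i-\tilde q_i)$. Taking differences, it holds for the sums $\sum_{a<i\le t}(q_i-\tilde q_i)$.

Therefore the local process $\tilde Z_t=\sum_{a<i\le t}(\tilde p_i-\tilde q_i)$ satisfies
$$
\Big\|\max_{t\in Y}|Z_t-Z_a-\tilde Z_t|\Big\|_2\le C\sqrt{m\beta(n)}.
$$
Its range and midrange are the required approximations. ∎

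### Proof of Proposition 3.1

Define
$$
\bar G_k=EG([0,2^k]),\qquad s_k^\pm=\big\|\big(G([0,2^k])-\bar G_k\big)_\pm\big\|_2,\qquad s_k=s_k^++s_k^- .
$$
The sequence $\bar G_k$ is nondecreasing and bounded by $2B$, so its increments are summable. We will bound $s_k$ and then $\eta_k$ in terms of these increments.

Fix an integer $r\ge1$, to be chosen at the end. **The constants $C$ below do not depend on $r$.** For $k\ge0$ put
$$
m=2^k,\qquad n=2^{k+r},\qquad k'=k+r+2,\qquad\omega_k=\bar G_{k'}-\bar G_k+2^{-r/2}\eta_{k+r}.
$$
Note that $\sqrt{m\beta(n)}=2^{-r/2}\eta_{k+r}\le\omega_k$. Consider the intervals
$$
Y_1=[0,m],\qquad Y_2=[3n,3n+m],\qquad Y=[0,4n]=[0,2^{k'}],
$$
with ranges $G_1,G_2,G$. Then $EG_1=EG_2=\bar G_k$, $EG=\bar G_{k'}$, and $G\ge\max(G_1,G_2)$.

Lemma 3.2 gives variables $\tilde G_i$ with $\|G_i-\tilde G_i\|_2\le C\omega_k$, where $\tilde G_1$ depends on $X_{(-n,2n]}$ and $\tilde G_2$ depends on $X_{(2n,5n]}$.

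**Step 1: fluctuations of the range in $L^1$.** The Dekking–Host identity gives
$$
E|G_1-G_2|=2E\max(G_1,G_2)-2\bar G_k\le2\omega_k .
$$
By (3.1) at the cut $2n$ and Jensen's inequality,
$$
E|\tilde G_1-\tilde G_2|\ge e^{-B}E|\tilde G_1-E\tilde G_2| .
$$
Since $G_1$ and $G_2$ have the same law, we obtain
$$
\|G_i-\bar G_k\|_1\le C\omega_k\qquad(i=1,2). \tag{3.7}
$$

**Step 2: fluctuations of the range in $L^2$.** Let $U_i^\pm=(G_i-\bar G_k)_\pm$ and $\tilde U_i^\pm=(\tilde G_i-\bar G_k)_\pm$. For either sign, (3.1) and (3.7) give
$$
E\min(\tilde U_1^\pm,\tilde U_2^\pm)^2\le E[\tilde U_1^\pm\tilde U_2^\pm]\le e^B\,E\tilde U_1^\pm\,E\tilde U_2^\pm\le C\omega_k^2 .
$$
Hence $\|\min(U_1^\pm,U_2^\pm)\|_2\le C\omega_k$.

From $G\ge\max(G_1,G_2)$ we get the pointwise bounds
$$
(G-\bar G_{k'})_-\le\omega_k+\min(U_1^-,U_2^-),\qquad\max(U_1^+,U_2^+)\le(G-\bar G_{k'})_++\omega_k .
$$
Moreover,
$$
2(s_k^+)^2=\|\max(U_1^+,U_2^+)\|_2^2+\|\min(U_1^+,U_2^+)\|_2^2 .
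$$
Together these yield
$$
s_{k'}^-\le C\omega_k,\qquad\sqrt2\,s_k^+\le s_{k'}^++C\omega_k. \tag{3.8}
$$

**Step 3: the range controls the entropy.** By (3.6),
$$
\|c(Y_2)-c(Y_1)\|_2\le\big\|G-\tfrac12(G_1+G_2)\big\|_2\le s_{k'}+s_k+\omega_k .
$$
Write
$$
Z_{3n}-Z_0=[c(Y_2)-c(Y_1)]-[c(Y_2)-Z_{3n}]+[c(Y_1)-Z_0],
$$
and apply Lemma 3.2 to the last two brackets. It follows that $Z_{3n}-Z_0$ is within $L^2$ distance $\varepsilon:=s_{k'}+s_k+C\omega_k$ of an $\mathcal F_{\le5n}$-measurable variable.

Define
$$
\xi=\log\frac{\mu(X_{(0,3n]}|X_{>3n})}{\mu(X_{(0,3n]}|X_{(3n,5n]})}.
$$
By (3.5), $\xi+Z_{3n}-Z_0$ is $\mathcal F_{\le5n}$-measurable. So $\|\xi-\zeta\|_2\le\varepsilon$ for some $\mathcal F_{\le5n}$-measurable $\zeta$.

The variable $\xi$ depends only on $X_{>0}$. Using (3.1) at the cut $0$, and then fixing $X_{\le0}$, we get
$$
e^B\varepsilon^2\ge E^0(\xi-\zeta)^2\ge E\operatorname{Var}(\xi\,|\,X_{(0,5n]}).
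$$

We have $|\xi|\le2B$. For each word $u$ of length $3n$,
$$
E\big[e^{-\xi}\mathbf 1_{\{X_{(0,3n]}=u\}}\,\big|\,X_{>3n}\big]=\mu\big(X_{(0,3n]}=u\,\big|\,X_{(3n,5n]}\big),
$$
which shows that $E[e^{-\xi}|X_{(0,5n]}]=1$. By (3.4), and because $e^{-x}$ is Lipschitz on $[-2B,2B]$,
$$
E\xi\le CE\operatorname{Var}(e^{-\xi}\,|\,X_{(0,5n]})\le CE\operatorname{Var}(\xi\,|\,X_{(0,5n]})\le C\varepsilon^2 .
$$
On the other hand, the chain rule for entropy gives
$$
E\xi=\sum_{i=2n}^{5n-1}\beta(i)\ge2n\beta(4n)=\tfrac12\eta_{k'}^2 .
$$
We conclude that
$$
\eta_{k'}\le C(s_{k'}+s_k+\omega_k). \tag{3.9}
$$

**Step 4: summation over scales.** Let $\Sigma_N=\sum_{k=0}^N\eta_k$. The sequences $\bar G_k$, $s_k^\pm$ and $\eta_k$ are bounded by $C$, the last by (3.3). So shifting their index by at most $r+2$ changes a sum over $0\le k\le N$ by at most $Cr$. In particular,
$$
\sum_{k=0}^N\omega_k\le Cr+2^{-r/2}\Sigma_N .
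$$
Summing (3.8) and using $\sqrt2>1$ gives $\sum_{k\le N}s_k\le Cr+C\sum_{k\le N}\omega_k$. Summing (3.9) then gives
$$
\Sigma_N\le Cr+C\,2^{-r/2}\Sigma_N .
$$
Choose $r=r(B)$ with $C2^{-r/2}\le\frac12$. Then $\Sigma_N\le2Cr$ for every $N$. This proves Proposition 3.1 and Theorem B. ∎

## 4. Proofs of Theorems A and C

### Proof of Theorem A

We use Bowen's theorem [Bo]; see also [Wa]. It states that a continuous potential with $b(\phi)<\infty$ on a mixing subshift of finite type has a unique equilibrium state $\mu=\mu_\phi$, and that
$$
\mu(x_0\cdots x_{n-1})\asymp e^{S_n\phi(x)-nP(\phi)}. \tag{4.1}
$$
Here $P(\phi)$ is the pressure, and $\asymp$ means that the ratio is bounded above and below by positive constants, uniformly in $n$ and $x$.

**Full shifts.** Formula (4.1) already gives (1.2). We check that $B$ can be chosen in terms of $b=b(\phi)$ alone. Put $w(u)=\exp\sup_{[u]}S_{|u|}\phi$ and $\mathcal Z_n=\sum_{|u|=n}w(u)$. Then
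$$
e^{-b}w(u)w(v)\le w(uv)\le w(u)w(v),
$$
and the analogous inequalities hold for $\mathcal Z_{m+n}$.

Under the probability $w/\mathcal Z_N$ on $A^N$, the chance of seeing $u$ at any given position is within a factor $e^{2b}$ of $w(u)/\mathcal Z_{|u|}$. Averaging over positions and taking a limit point gives an invariant measure with the same bounds. Taking logarithms and integrating shows that it is an equilibrium state, so it equals $\mu$. Thus (1.2) holds with $B=7b$, and Theorem B applies.

**Subshifts of finite type.** We express $\mu$ as a block factor of a quasi-Bernoulli measure. After a higher-block recoding, assume $\Omega$ is given by a transition matrix whose $q$-th power is positive.

For letters $a,a'$, let $\mathcal W(a,a')$ be the nonempty set of words $w$ of length $q$ that begin with $a$ and for which $wa'$ is admissible. Let $N$ be a common multiple of the sizes of these sets. Choose maps $\pi_{aa'}:\{1,\dots,N\}\to\mathcal W(a,a')$ with fibers of equal size.

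Given $X\sim\mu$, choose the $U_j$ independently and uniformly in the fiber of $\pi_{X_{jq}X_{(j+1)q}}$ over $X_{[jq,(j+1)q)}$. The process $Y_j=(X_{jq},U_j)$ is stationary.

Take any sequence $y_j=(a_j,u_j)$, $0\le j\le n$, and put $w_j=\pi_{a_ja_{j+1}}(u_j)$ for $j<n$. Its probability is
$$
\prod_{j<n}\frac{|\mathcal W(a_j,a_{j+1})|}{N}\ \sum_{a\in A}\frac{|\mathcal W(a_n,a)|}{N}\,\mu\big(w_0\cdots w_{n-1}\,\pi_{a_na}(u_n)\,a\big).
$$
All the words in this sum are admissible. By (4.1), $\mu(uv)\asymp\mu(u)\mu(v)$ whenever $uv$ is admissible. The probability is therefore
$$
\asymp\ \mu(w_0\cdots w_{n-1})\prod_{j<n}\frac{|\mathcal W(a_j,a_{j+1})|}{N}.
$$
Concatenating two such sequences inserts one word of length $q$ and one factor in the product. Hence $Y$ is quasi-Bernoulli, and it satisfies GCB by Theorem B.

A function $f$ of $X$ becomes a function $\tilde f$ of $Y$. Changing $Y_j$ affects only $X_{[(j-1)q,(j+1)q)}$, so $\|\delta\tilde f\|^2\le4q\|\delta f\|^2$. Thus $\mu$ satisfies GCB.

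**Separately Lipschitz observables.** Extend $K$ to $(A^{\mathbb N})^n$ by the formula
$$
\inf_{y\in\Omega^n}\Big\{K(y)+\sum_jL_j\,d_\theta(x^{(j)},y^{(j)})\Big\},
$$
which preserves the constants $L_j$. Then $F$ is continuous on $A^{\mathbb N}$, and
$$
\delta_iF\le\sum_{j\le\min(i,n-1)}L_j\theta^{i-j}.
$$
Young's convolution inequality gives $\sum_i(\delta_iF)^2\le(1-\theta)^{-2}\sum_jL_j^2$. Freeze the coordinates beyond $m$, apply GCB, and let $m\to\infty$. The frozen functions converge uniformly to $F$, which proves (1.1). ∎

### Proof of Theorem C

Write $v_n=\operatorname{var}_ng$ and $\kappa=\inf g$. Since $v_n$ is nonincreasing, the hypothesis is equivalent to $\sum_k2^{k/2}v_{2^k}<\infty$. It follows that
$$
\sum_{n\ge1}v_n^2\le\sum_k2^kv_{2^k}^2<\infty .
$$
A positive kernel with square-summable variations has exactly one $g$-measure $\mu$ [JO]. We verify the hypotheses of Theorem 2.1.

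For any word $w$, $\mu(a|w)$ is an average of $g(a|x)$ over pasts ending in $w$. Suppose $w$ and $w'$ share their last $i\ge0$ symbols. Then $z(a)=\mu(a|w)/\mu(a|w')-1$ satisfies $|z|\le v_i/\kappa$ and has mean zero under $\mu(\cdot|w')$. Consequently,
$$
\sum_a\mu(a|w')(1+z(a))^4\le1+C_\kappa v_i^2 .
$$
Summing over the letters of the word in (2.1), from last to first, proves (2.1) with $M^4=\prod_{i\ge0}(1+C_\kappa v_i^2)$.

Next, $\beta(n)$ is the expected relative entropy of $g(\cdot|X_{<0})$ with respect to $\mu(\cdot|X_{[-n,0)})$. Relative entropy is at most the $\chi^2$-divergence, so $\beta(n)\le(v_n/\kappa)^2$. Hence $\Sigma\le\kappa^{-1}\sum_k2^{k/2}v_{2^k}<\infty$. ∎

## 5. Proof of Theorem D

We use the convention $\operatorname{sgn}0=0$. Let $\Gamma_L$ be a sum of $L$ independent fair signs. From $E\Gamma_L^2=L$, $E\Gamma_L^4\le3L^2$ and Hölder's inequality,
$$
E|\Gamma_L|\ge\sqrt{L/3}. \tag{5.1}
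$$

**Lemma 5.1.** *Let $\alpha\in\{\frac12,1\}$ and suppose $\sum n^{\alpha-1}v_n=\infty$. There are $\epsilon_k\in[0,\frac1{32}]$, $k\ge1$, such that*
$$
\sum_k\epsilon_k=\infty,\qquad\sum_k\epsilon_k^2<\infty,\qquad32\sum_{k:\,2^k>n}2^{-\alpha k}\epsilon_k\le v_n\quad(n\ge1).
$$

*Proof.* If $\inf v>0$, replace $v_n$ by $n^{-\alpha}\inf v$. So we may assume $v_n\to0$. Put $a_k=2^{\alpha k}(v_{2^k}-v_{2^{k+1}})$. By Cauchy condensation,
$$
\infty=\sum_k2^{\alpha k}v_{2^k}=\sum_k\sum_{j\ge k}2^{\alpha(k-j)}a_j\le\frac1{1-2^{-\alpha}}\sum_ja_j .
$$
Let $a_k'=\min(a_k,1)$ and
$$
\epsilon_k=\frac{a_k'}{32(1+a_1'+\dots+a_k')}.
$$
The first two claims follow from the Abel–Dini theorem. The third follows from $32\epsilon_k\le a_k$ by telescoping. ∎

### Part 3: kernels

We use majority rules, as in [BK]. Take $\epsilon_k$ from Lemma 5.1 with $\alpha=\frac12$, and define on $A=\{\pm1\}$
$$
g(a|x)=\frac12+\frac a2\sum_{k\ge1}\epsilon_k2^{-k/2}\operatorname{sgn}(x_{-1}+\dots+x_{-2^k}).
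$$
Then $\frac14\le g\le\frac34$ and $\operatorname{var}_ng\le\sum_{2^k>n}\epsilon_k2^{-k/2}\le v_n$. By Young's inequality,
$$
\sum_{n\ge1}(\operatorname{var}_ng)^2\le\sum_{j\ge0}\Big(\sum_{k>j}2^{(j-k)/2}\epsilon_k\Big)^2<\infty .
$$
By [JO] the $g$-measure is unique. It is therefore invariant under the global sign flip, and $EX_i=0$.

Increasing functions of $X$ are nonnegatively correlated. To see this, take independent uniform variables $U_i$ on $[0,1]$. Start from the all-plus past at time $-N$, and set $X_i=+1$ exactly when $U_i\le g(+1|X_{<i})$. Since $g(+1|\cdot)$ is increasing and continuous, these processes decrease as $N\to\infty$ to a stationary process with kernel $g$. The limit is a nonincreasing function of $(U_i)$, so Harris's inequality for product measures applies.

Write $S_L=X_1+\dots+X_L$. For convex $\varphi$,
$$
\varphi(S_L)=\frac{\varphi(S_{L-1}+1)+\varphi(S_{L-1}-1)}2+X_L\,\frac{\varphi(S_{L-1}+1)-\varphi(S_{L-1}-1)}2 .
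$$
The last term has nonnegative mean by positive correlation. Induction gives $E\varphi(S_L)\ge E\varphi(\Gamma_L)$, so $E|S_L|\ge\sqrt{L/3}$ by (5.1). All the terms in the following sums are nonnegative, and
$$
\begin{aligned}
\sum_{i\ge1}E[X_0X_{-i}]&=\sum_k\epsilon_k2^{-k/2}\sum_{i\ge1}E\big[X_{-i}\operatorname{sgn}(X_{-1}+\dots+X_{-2^k})\big]\\
&\ge\sum_k\epsilon_k2^{-k/2}E|S_{2^k}|=\infty .
\end{aligned}
$$
The covariances are nonnegative and not summable, so $\operatorname{Var}(S_n)/n\to\infty$. ∎

### Part 1: potentials

We first describe an operation on laws of sign vectors. Let $\nu,\nu'$ be flip-invariant laws on disjoint finite sets of signs, with sums $S,S'$. For $0\le\epsilon<1$, their *$\epsilon$-merger* is
$$
(1+\epsilon\operatorname{sgn}S\operatorname{sgn}S')\,\nu\otimes\nu' .
$$
It is a flip-invariant probability measure with marginals $\nu$ and $\nu'$.

**Lemma 5.2.** *Consider a law on $L$ signs $x_i$ built from single fair signs by mergers. Then $E[x_ix_j]\ge0$ for all $i,j$, and $E|\sum_ix_i|\ge\sqrt{L/3}$.*

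*Proof.* We show by induction that the total sum $S_{\rm tot}$ satisfies:

- (i) $E[x_i\varphi(S_{\rm tot})]\ge0$ for nondecreasing $\varphi$;
- (ii) $E\varphi(S_{\rm tot})\ge E\varphi(\Gamma_L)$ for convex $\varphi$.

Both hold for one sign. In a merger, the conditional law of $S'$ given the first block depends only on $S$ and is stochastically nondecreasing in $S$. So for nondecreasing $\varphi$, the conditional mean of $\varphi(S+S')$ is a nondecreasing function of $S$. This gives (i) for the first block, and the second block is symmetric.

For (ii), put $s=|S|$ and $s'=|S'|$. By flip invariance, passing from $\nu\otimes\nu'$ to the merger adds
$$
\frac\epsilon4\,E_{\nu\otimes\nu'}\big[\varphi(s+s')+\varphi(-s-s')-\varphi(s-s')-\varphi(s'-s)\big]\ge0
$$
to $E\varphi(S+S')$. Under the product law, apply the induction hypothesis to each block in turn. This proves (ii), and (5.1) gives the bound on $E|S_{\rm tot}|$.

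Finally, at the merger that joins $i$ and $j$,
$$
E[x_ix_j]=\epsilon\,E[x_i\operatorname{sgn}S]\,E[x_j\operatorname{sgn}S']\ge0 \tag{5.2}
$$
by (i). Later mergers do not change this value. ∎

**A random hierarchy.** Use the alphabet $\{\pm1\}\times\{0,1\}$, and write sequences as pairs $(x,y)$. The sequence $y$ determines which blocks of $x$ are merged.

Call $i$ a *$k$-marker* if $y_iy_{i+1}\cdots y_{i+k}=10^k$, that is, a one followed by $k$ zeros. For $k\ge8$, an interval $I=[a,c)$ is a *$k$-cell* if:

- $a$ and $c$ are consecutive $k$-markers;
- exactly one $(k-1)$-marker $b$ lies strictly between them;
- both halves $I^-=[a,b)$ and $I^+=[b,c)$ have length in $(2^{k-4},2^{k-3}]$.

Whether $I$ is a $k$-cell depends only on $y_{[a,c+k]}$. Distinct $k$-cells are disjoint. Since the marker sets are nested, a cell of lower level is either disjoint from $I$ or contained in one of its halves.

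For independent fair bits $y_i$, we claim that
$$
\Pr(\text{a }k\text{-cell starts at }a)\ge2^{-k-12}. \tag{5.3}
$$
There are $2^{2k-8}$ choices of $(b,c)$. For each, prescribe the disjoint patterns $10^k$, $10^{k-1}1$ and $10^k$ at $a$, $b$ and $c$. This has probability $2^{-3k-3}$. Any other $(k-1)$-marker in $(a,c)$ must have its $k-1$ zeros at unprescribed sites. There are fewer than $2^{k-2}$ candidates, so with conditional probability at least $\frac12$ none occurs. Summing over $(b,c)$ proves (5.3).

**The potential.** Take $\epsilon_k$ from Lemma 5.1 with $\alpha=1$. Write $S_J=\sum_{i\in J}x_i$. For a $k$-cell $I$, put $w_I=1+\epsilon_k\operatorname{sgn}S_{I^-}\operatorname{sgn}S_{I^+}$, and define
$$
\phi_k=2^{3-k}\sum_{\substack{I\text{ a }k\text{-cell}\\0\le\min I<2^{k-3}}}\log w_I,\qquad\phi^N=\sum_{k=8}^N\phi_k,\qquad\phi=\sum_{k\ge8}\phi_k .
$$
The sum defining $\phi_k$ has at most one term, so $\|\phi_k\|_\infty\le16\epsilon_k2^{-k}$. Also $\phi_k$ depends only on the coordinates in $[0,2^k)$. Hence $\phi^N\to\phi$ uniformly, and
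$$
\operatorname{var}_n\phi\le32\sum_{2^k>n}\epsilon_k2^{-k}\le v_n .
$$

**An equilibrium state.** Define a stationary measure $\mu_N$ as follows. Let $y$ consist of independent fair bits. Given $y$, start from independent fair signs. For $k=8,\dots,N$ in turn, apply the $\epsilon_k$-merger to the two halves of every $k$-cell.

Consider only cells of level at most $N$. Given $y$, the maximal cells and the uncovered sites are independent. On a maximal cell $J$, the signs have density $\prod_{I\subset J}w_I$ with respect to the uniform law. Cells have length at most $2^N$, and
$$
S_n\phi^N=\sum_{I\subset[0,n)}\log w_I+O_N(1).
$$
The cells near the two ends of $[0,n)$ contribute bounded factors. So, uniformly in $n$ and $z=(x,y)$,
$$
\mu_N(z_0\cdots z_{n-1})=4^{-n}\exp\big(S_n\phi^N(z)+O_N(1)\big).
$$
Summing over words gives $P(\phi^N)=\log4$. Taking logarithms and integrating gives $h(\mu_N)+\int\phi^N\,d\mu_N=\log4$.

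Let $\mu$ be a weak limit point of $(\mu_N)$. Pressure is continuous in the uniform norm and entropy is upper semicontinuous, so $\mu$ is an equilibrium state of $\phi$.

**The variance.** Under $\mu_N$, condition on $y$. The signs have mean zero, and their correlations are nonnegative by Lemma 5.2. For a $k$-cell $I$ with $k\le N$, formula (5.2) and Lemma 5.2 give
$$
\sum_{i\in I^-,\,j\in I^+}E[x_ix_j\,|\,y]=\epsilon_k\,E\big[|S_{I^-}|\,\big|\,y\big]\,E\big[|S_{I^+}|\,\big|\,y\big]\ge\frac{\epsilon_k2^{k-4}}3 .
$$
Different cells contribute disjoint sets of pairs $(i,j)$. If $2^k\le n$, then by (5.3) the expected number of $k$-cells inside $[0,n)$ is at least $n2^{-k-13}$. Averaging over $y$ and passing to the limit in $N$, we obtain
$$
\frac1n\operatorname{Var}_\mu\Big(\sum_{i=0}^{n-1}x_i\Big)\ge2^{-19}\sum_{8\le k\le\log_2n}\epsilon_k\longrightarrow\infty .
$$
This proves part 1. ∎

### Part 2: unbounded distortion

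Choose $0=n_0<n_1<\cdots$ with nondecreasing gaps and with $b_{n_j}\ge(j+1)b_1$ for $j\ge1$. Set $v_n=b_1/(n_{j+1}-n_j)$ for $n_j<n\le n_{j+1}$. This sequence is nonincreasing and not summable, and $\sum_{i\le n}v_i\le b_n$. The potential from part 1 then satisfies
$$
\operatorname{var}_n(S_n\phi)\le\sum_{i=1}^n\operatorname{var}_i\phi\le b_n .
$$
This completes the proof of Theorem D. ∎
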